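\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\bf proof:}}{\qed\par\medskip}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\begin{frontmatter}
\title{Settling as a Topology on Points and Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a topological model with settling, a variable set may freeze into a
set from the ground model. Lubarsky proved that, over any space, such a
model satisfies Infinity, Pairing, Union, Extensionality, Set Induction,
Eventual Power Set, Bounded Separation, and Collection. We give a short,
self-contained proof. The clauses that settling adds to the forcing
relation describe an interior operator, for a topology on pairs
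consisting of a point and a tuple of terms. So the semantics obeys the
usual topological rules, and the axioms can be checked one point at a
time. A single family of terms then accounts for four of the eight
axioms, and gives $\Sigma_1$ Separation as well.
\end{abstract}

\begin{keyword}
constructive set theory \sep topological models \sep settling
\MSC 03F50 \sep 03E70 \sep 03C90
\end{keyword}
\end{frontmatter}

\section{Introduction}

Open sets have served as constructive truth values since Stone
\cite{St} and Tarski \cite{T}, and Grayson \cite{G} showed that the
universe of sets built on them satisfies IZF. Such a model always
satisfies Power Set, so something else is needed to separate the weak
forms of that axiom. Lubarsky and Rathjen \cite{LR} built a model over
the real line in which terms can \emph{settle}: at a point $r$, the
parameters of a formula may be replaced by the ground model sets they
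denote at $r$, while the quantifiers go on ranging over all terms. In
their model Exponentiation holds and the Dedekind reals are a proper
class. Lubarsky \cite{L} extended the semantics to arbitrary spaces (see
also the survey \cite{L2}). His main theorem is that every space forces
Infinity, Pairing, Union, Extensionality, Set Induction, Bounded
Separation, Collection, and the following remnant of Power Set.

\medskip
Eventual Power Set:
$\forall X\,\exists C\,[(\forall Y\in C\;Y\subseteq X)\wedge
(\forall Y\subseteq X\;\neg\forall Z\in C\;Y\neq Z)]$.
\medskip

The proof in \cite{L} is long because $\rightarrow$ and $\forall$ each
have two forcing clauses, one for the parameters as they are and one for
the parameters after settling. The cases multiply when these symbols are
nested, and they are sorted out anew for each axiom.

Here they are dealt with once. Call a point together with a tuple of
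terms a \emph{state}, and call a class of states \emph{open} if one
cannot leave it by moving the point slightly or by settling the terms.
The two forcing clauses then say exactly that a state is interior to the
class of states at which the classical truth condition holds. So to
force $\forall\vec y\,(\phi\rightarrow\psi)$ on an open class, it is
enough to check at each of its states that $\phi$ implies $\psi$.
Set Induction, for instance, becomes a single short induction. The
second saving is in the witnesses. The separate constructions for
Pairing, Union, Eventual Power Set, and Collection are replaced by one
term, which lists all terms of depth less than $\alpha$ and settles
everywhere to $V_\alpha$.

Several ingredients are borrowed. The definitions and the theorem are
from \cite{L}, as are the witnesses for Infinity and Separation. So are
the facts, reproved below, that forcing is local, survives settling, and
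is absolute for bounded formulas about the ground model. That Collection
could be had by reflection is suggested in \cite{L}, though not carried
out. Truth at a point is used in \cite{LR}. Treating quantifiers as
adjoints is due to Lawvere \cite{La}, and giving each number of free
variables its own frame or space is familiar from Skvortsov and Shehtman
\cite{SS} and Awodey and Kishida \cite{AK}. An unpublished categorical
account of settling by Streicher is mentioned in \cite{L}; we have not
seen it. No result from these sources is assumed.

The next section contains the whole proof. The last records a by-product
about Separation and Replacement.

\section{The General Case}

We recall the terms and the forcing relation of \cite{L}, identify the
topology behind them, and then verify the axioms. The metatheory is ZF.
Fix any topological space $T$. The letters $J,K$ stand for open sets and
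$r,s$ for points; as labels in terms, the two kinds are kept distinct.
Neighborhoods are open.

\begin{definition}
A term is, inductively, a set of pairs of the forms
$\langle\rho,J\rangle$ and $\langle\rho,r\rangle$, with $\rho$ a term.
For a term $\sigma$ and a set $x$, let
\begin{align*}
\sigma[r]&=\{\rho\mid\langle\rho,J\rangle\in\sigma
  \text{ for some }J\ni r\},\\
\sigma^r&=\{\langle\rho^r,T\rangle\mid\rho\in\sigma[r]\text{ or }
  \langle\rho,r\rangle\in\sigma\},\\
\hat x&=\{\langle\hat y,T\rangle\mid y\in x\}.
\end{align*}
We say that $\sigma$ settles at $r$ to $\sigma^r$, and call the
$\hat x$ ground model terms. The depth of $\sigma$ is
$d(\sigma)=\sup\{d(\rho)+1\mid\rho\in\operatorname{dom}\sigma\}$. The
class of all terms is $N$, and the set of those of depth less than
$\alpha$ is $N_\alpha$.
\end{definition}

By induction, $x\mapsto\hat x$ is injective, $d(\hat x)$ is the rank of
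$x$, $\hat x^r=\hat x$, and $\sigma^r$ is a ground model term of depth at
most $d(\sigma)$. If $\phi$ is a formula with terms as parameters,
$\phi^r$ is the result of settling each parameter at $r$.

\begin{definition}
The relation $J\Vdash\theta$ is given by the following clauses.
\begin{description}
\item[$\sigma=\tau$:] $J\cap K\Vdash\rho\in\tau$ whenever
$\langle\rho,K\rangle\in\sigma$; likewise with $\sigma$ and $\tau$
exchanged; and $\sigma^r=\tau^r$ for each $r\in J$.
\item[$\sigma\in\tau$:] for each $r\in J$ there are
$\langle\rho,K\rangle\in\tau$ and a neighborhood $J_r\subseteq K$ of $r$
with $J_r\Vdash\sigma=\rho$.
\item[$\bot$:] $J$ is empty.
\item[$\phi\wedge\psi$:] $J$ forces both $\phi$ and $\psi$.
\item[$\phi\vee\psi$:] each $r\in J$ has a neighborhood $J_r\subseteq J$
that forces $\phi$ or forces $\psi$.
\item[$\exists y\,\phi(y)$:] each $r\in J$ has a neighborhood
$J_r\subseteq J$ that forces $\phi(\tau)$ for some term $\tau$.
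\item[$\phi\rightarrow\psi$:] every open subset of $J$ that forces $\phi$
forces $\psi$; and each $r\in J$ has a neighborhood $J_r\subseteq J$ such
that every open subset of $J_r$ that forces $\phi^r$ forces $\psi^r$.
\item[$\forall y\,\phi(y)$:] $J$ forces $\phi(\tau)$ for all terms
$\tau$; and each $r\in J$ has a neighborhood $J_r\subseteq J$ that forces
$\phi^r(\tau)$ for all terms $\tau$.
\end{description}
We write $r\models\theta$, and say that $\theta$ holds at $r$, if some
neighborhood of $r$ forces $\theta$.
\end{definition}

As usual, $\neg\phi$ is $\phi\rightarrow\bot$, and bounded quantifiers
are abbreviations. We begin with the atomic formulas.

\begin{lemma}\label{atomic}
\begin{enumerate}
\item For atomic $\theta$, $J\Vdash\theta$ iff $\theta$ holds at every
point of $J$.
\item $r\models\sigma\in\tau$ iff $r\models\sigma=\rho$ for some
$\rho\in\tau[r]$.
\item $r\models\sigma=\tau$ iff, for all $s$ in some neighborhood of $r$,
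$\sigma^s=\tau^s$ and each member of either of $\sigma[s],\tau[s]$ is
equal at $s$ to a member of the other.
\item Equality at $r$ is an equivalence relation, and membership at $r$
respects it.
\item $r\models\hat x=\hat y$ iff $x=y$, and $r\models\hat x\in\hat y$
iff $x\in y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The clause for $\in$ asks each $r\in J$ to satisfy a condition that
does not mention $J$. Hence so does the clause for $=$.

2. Left to right is the definition. Conversely, if
$\langle\rho,K\rangle\in\tau$ and $J\Vdash\sigma=\rho$, then $J\cap K$
forces $\sigma=\rho$ by 1, and so forces $\sigma\in\tau$.

3. This is the clause for $=$, rewritten using 1 and 2.

4. The condition in 3 is symmetric. It gives reflexivity and transitivity
by induction on depth, for all points at once: for transitivity,
intersect the two neighborhoods and use the inductive hypothesis at each
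$s$ in the intersection. Given transitivity, membership respects equality
on the left by 2, and on the right by 2 and the case $s=r$ of 3.

5. For $=$ use 3 and reflexivity. For $\in$ then use 2.
\end{proof}

\begin{definition}
A state is a member of $X_n=T\times N^n$. For a class $S\subseteq X_n$,
let $S_{\vec\sigma}=\{r\mid(r,\vec\sigma)\in S\}$. We call $S$ open if
every $S_{\vec\sigma}$ is open in $T$ and
\[
(r,\vec\sigma)\in S\quad\text{implies}\quad(r,\vec\sigma^{\,r})\in S.
\]
The interior $\Int S$ is the union of all open sets of states included in
$S$.
\end{definition}

Unions and finite intersections of open classes are open. If $O$ is open,
so are $O\times N$ and the projection of $O$ that forgets the last term.
The observation on which the proof rests is that
\begin{equation}\label{interior}
J\subseteq(\Int S)_{\vec\sigma}\quad\text{iff}\quad
\begin{array}{l}
J\subseteq S_{\vec\sigma},\text{ and each }r\in J\\
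\text{has a neighborhood }J_r\subseteq S_{\vec\sigma^{\,r}}.
\end{array}
\end{equation}
Left to right holds because $\Int S$ is open. Conversely, taking each
$J_r$ as large as possible,
$(J\times\{\vec\sigma\})\cup\bigcup_{r\in J}
(J_r\times\{\vec\sigma^{\,r}\})$
is a subset of $S$, and it is open because settling fixes ground model
terms. It follows from (\ref{interior}) that $\Int S$ is the largest open
class included in $S$.

For a formula $\theta$ with free variables among $x_1,\dots,x_n$, let
\[
\val\theta=\{(r,\vec\sigma)\in X_n\mid r\models\theta(\vec\sigma)\}.
\]

\begin{lemma}\label{topological}
The class $\val\theta$ is open, and $J\Vdash\theta(\vec\sigma)$ iff
$J\subseteq\val\theta_{\vec\sigma}$. Moreover $\val\bot=\emptyset$, and
\begin{align*}
\val{\phi\wedge\psi}&=\val\phi\cap\val\psi,\qquad
\val{\phi\vee\psi}=\val\phi\cup\val\psi,\\
\val{\exists y\,\phi}&=\{(r,\vec\sigma)\mid
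  r\models\phi(\vec\sigma,\tau)\text{ for some }\tau\},\\
\val{\phi\rightarrow\psi}&=\Int\bigl((X_n\setminus\val\phi)\cup
  \val\psi\bigr),\\
\val{\forall y\,\phi}&=\Int\{(r,\vec\sigma)\mid
  r\models\phi(\vec\sigma,\tau)\text{ for all }\tau\}.
\end{align*}
\end{lemma}

\begin{proof}
We use induction on $\theta$. In the atomic case, Lemma \ref{atomic}
leaves only closure under settling to be checked. If
$r\models\sigma=\tau$, then $\sigma^r$ and $\tau^r$ are the same term, so
$r\models\sigma^r=\tau^r$. If $r\models\sigma\in\tau$, then
$\sigma^r=\rho^r$ for some $\rho\in\tau[r]$, so $\sigma^r\in\tau^r[r]$
and $r\models\sigma^r\in\tau^r$.

For any other $\theta$, let $O$ be the value claimed for $\val\theta$. It
is open. So it is enough to show that $J\Vdash\theta(\vec\sigma)$ iff
$J\subseteq O_{\vec\sigma}$, since then $\val\theta=O$. For
$\bot,\wedge,\vee,\exists$ this is the forcing clause, rewritten by the
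inductive hypothesis. For $\rightarrow$ and $\forall$, let $S$ be the
displayed class whose interior is $O$. By the inductive hypothesis,
$J\subseteq S_{\vec\sigma}$ says in the first case that every open subset
of $J$ forcing $\phi(\vec\sigma)$ forces $\psi(\vec\sigma)$, and in the
second that $J$ forces every $\phi(\vec\sigma,\tau)$. Since $J_r$ can
always be shrunk to lie in $J$, the forcing clause is in both cases the
right side of (\ref{interior}).
\end{proof}

In particular $r\models\phi$ implies $r\models\phi^r$; we refer to this
step as \emph{settling}. The forcing clauses will not be needed again.

\begin{lemma}\label{rules}
\begin{enumerate}
\item Truth at $r$ is closed under deduction in constructive logic with
equality.
\item Let $O$ be open. Then $\forall\vec y\,(\phi\rightarrow\psi)$ holds
throughout $O$ iff, for all $(r,\vec\sigma)\in O$ and all $\vec\tau$,
$r\models\phi(\vec\sigma,\vec\tau)$ implies
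$r\models\psi(\vec\sigma,\vec\tau)$.
\item $r\models\tau\in\sigma$ iff some $\rho\in\sigma[r]$ satisfies at
$r$ the same formulas, with parameters, as $\tau$.
\item For bounded $\phi$ and any $r$,
$r\models\phi(\hat a_1,\dots,\hat a_n)$ iff $\phi(a_1,\dots,a_n)$ is
true in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open $O$, Lemma \ref{topological} gives
\begin{align*}
O\subseteq\val{\phi\rightarrow\psi}&\quad\text{iff}\quad
  O\cap\val\phi\subseteq\val\psi,\\
O\subseteq\val{\forall y\,\phi}&\quad\text{iff}\quad
  O\times N\subseteq\val\phi,\\
\val{\exists y\,\phi}\subseteq O&\quad\text{iff}\quad
  \val\phi\subseteq O\times N.
\end{align*}

1. Read entailment as inclusion. If $O=\val\chi$, then $O\times N$ is the
value of $\chi$ with $y$ as a dummy variable, so the three equivalences
are the constructive rules for $\rightarrow,\forall,\exists$. The rules
for $\bot,\wedge,\vee$ and for substituting variables hold state by
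state. So do the equality axioms, read as entailments, by Lemma
\ref{atomic}(4).

2. Use the first two equivalences and the openness of $O\times N^m$.

3. By 1, terms are equal at $r$ iff they satisfy the same formulas there.
Now use Lemma \ref{atomic}(2).

4. Use induction on $\phi$, starting from Lemma \ref{atomic}(5). The
cases $\bot,\wedge,\vee$ are immediate, and bounded $\exists$ follows
from 3, as $\hat a[r]=\{\hat c\mid c\in a\}$. Consider an implication or
a bounded universal statement. If it is true, then by 2, 3, and the
inductive hypothesis it holds throughout the open set
$T\times\{(\hat a_1,\dots,\hat a_n)\}$. If it is false, then inductively
the counterexample in $V$ is one at $r$, so by 1 it does not hold at $r$.
\end{proof}

The last lemma supplies the bounding sets. Let
$U_\alpha=N_\alpha\times\{T\}$. Then $T$ forces every term of depth less
than $\alpha$ to be in $U_\alpha$, and $U_\alpha^r=\widehat{V_\alpha}$
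for all $r$.

\begin{lemma}\label{bound}
Let $\phi(\vec x,y)$ have no parameters, and no free variables but those
shown. There are arbitrarily large $\alpha$ such that, for $b=U_\alpha$,
$T$ forces
\begin{enumerate}
\item $\forall x,y\;(x\in b\wedge y\in x\rightarrow y\in b)$,
\item $\forall x,y\;(x\in b\wedge y\subseteq x\wedge y\notin b
\rightarrow\bot)$,
\item $\forall\vec x\;(\vec x\in b\wedge\exists y\,\phi(\vec x,y)
\rightarrow\exists y\in b\;\phi(\vec x,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T\times N_\beta^n$ is a set, there is a least $f(\beta)>\beta$
such that, whenever $\vec\sigma\in N_\beta^n$ and
$r\models\exists y\,\phi(\vec\sigma,y)$, there is a
$\tau\in N_{f(\beta)}$ with $r\models\phi(\vec\sigma,\tau)$. Starting
from any $\beta$, let $\alpha=\sup_{k<\omega}f^k(\beta)$.

The set $T\times\{U_\alpha,\widehat{V_\alpha}\}$ is open. So by Lemma
\ref{rules}(2) we need only check each implication at a point $r$, with
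$b$ one of these two terms. By Lemma \ref{rules}(3), a term assumed to be
in $b$ can be taken from $b[r]$, which is either $N_\alpha$ or the set of
ground model terms in $N_\alpha$.

1. In either case, $\sigma\in b[r]$ implies $\sigma[r]\subseteq b[r]$.

2. The antecedent is bounded. If it held at $r$, then by settling and
Lemma \ref{rules}(4) some subset of a member of $V_\alpha$ would lie
outside $V_\alpha$.

3. Suppose $\vec\sigma$ is from $b[r]$ and
$r\models\exists y\,\phi(\vec\sigma,y)$. By the choice of $\alpha$,
$r\models\phi(\vec\sigma,\tau)$ for some $\tau\in N_\alpha$. If
$b=U_\alpha$, then $\tau\in b[r]$. Otherwise $\vec\sigma$ consists of
ground model terms, so settling gives
$r\models\phi(\vec\sigma,\tau^r)$, and $\tau^r\in b[r]$.
\end{proof}

\begin{theorem}[Lubarsky \cite{L}]\label{main}
Every topological space $T$ forces Infinity, Pairing, Union,
Extensionality, Set Induction, Eventual Power Set, Bounded ($\Delta_0$)
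Separation, and Collection.
\end{theorem}

All three schemas allow parameters, and Set Induction and Collection are
for arbitrary formulas. Collection is
$\forall x\in a\,\exists y\,\phi\rightarrow
\exists b\,\forall x\in a\,\exists y\in b\;\phi$.
Infinity is taken in its strong form: some set has an empty member,
contains a successor of each of its members, and has no members other
than these. (By Set Induction, that is the least inductive set.)

\medskip
\begin{proof}
By Lemma \ref{rules}(2) with $O=X_0$, the outer universal quantifiers of
an axiom may be replaced by arbitrary terms, and an outer implication may
be checked point by point.

\begin{itemize}
\item Infinity: The property required is bounded and true of $\omega$, so
it holds of $\hat\omega$ by Lemma \ref{rules}(4).

\item Extensionality: Suppose
$\forall z\,(z\in\sigma\leftrightarrow z\in\tau)$ holds at $r$, and hence
at all $s$ in a neighborhood of $r$. For such $s$, Lemma \ref{atomic}(2)
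shows that each member of either of $\sigma[s],\tau[s]$ is equal at $s$
to a member of the other. By settling,
$s\models\forall z\,(z\in\sigma^s\leftrightarrow z\in\tau^s)$, so
$\sigma^s=\tau^s$ by Lemma \ref{atomic}(5). Thus $r\models\sigma=\tau$ by
Lemma \ref{atomic}(3).

\item Set Induction: Treating the parameters as free variables, let
\[
O=\val{\forall x\,((\forall y\in x\;\phi(y))\rightarrow\phi(x))}.
\]
We show by induction on $\alpha$ that $\phi(x)$ holds throughout
$O\times N_\alpha$. This class is open, since settling does not increase
depth. If $\sigma\in N_\alpha$, then $\sigma[r]\subseteq N_{d(\sigma)}$
and $d(\sigma)<\alpha$. So by the inductive hypothesis and Lemma
\ref{rules}(2,3), $\forall y\in x\;\phi(y)$ holds throughout
$O\times N_\alpha$. By the definition of $O$, so does $\phi(x)$. Hence
$O\times N\subseteq\val\phi$, that is,
$O\subseteq\val{\forall x\,\phi(x)}$.

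\item Bounded Separation: Given $\sigma$ and a bounded $\phi(z)$ with
parameters $\vec\pi$, let
\begin{align*}
\tau={}&\{\langle\rho,J\cap K\rangle\mid\langle\rho,J\rangle\in\sigma,\
  K\Vdash\phi(\rho)\}\\
&\cup\{\langle\rho,r\rangle\mid\langle\rho,T\rangle\in\sigma^r,\
  r\models\phi^r(\rho)\}.
\end{align*}
Then for all $r$ and $s$,
\[
\tau[s]=\{\rho\in\sigma[s]\mid s\models\phi(\rho)\},\qquad
\tau^r[s]=\{\rho\in\sigma^r[s]\mid s\models\phi^r(\rho)\}.
\]
The first equation is immediate. The right side of the second is what the
second half of $\tau$ contributes to $\tau^r[s]$, because by Lemma
\ref{rules}(4) the truth of $\phi^r(\rho)$ there does not depend on the
point. The first half contributes the $\rho^r$ with $\rho\in\sigma[r]$
and $r\models\phi(\rho)$, and by settling these are already included.

The states $(s,\sigma,\tau,\vec\pi)$ and
$(s,\sigma^r,\tau^r,\vec\pi^{\,r})$, for $r,s\in T$, form an open set.
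Applying Lemma \ref{rules}(2,3) to it, the two equations give
$T\Vdash\forall z\,(z\in\tau\leftrightarrow z\in\sigma\wedge\phi(z))$.

\item Pairing, Union, Eventual Power Set, and Collection: Take
$b=U_\alpha$ from Lemma \ref{bound}, with $\alpha$ so large that the
given sets and parameters are forced to be in $b$. For Collection, apply
the lemma to the formula in question, with its parameters turned into
variables; for the rest, any formula will serve. Now reason
constructively in the model, using Bounded Separation.

The pair of $u$ and $v$ is $\{z\in b\mid z=u\vee z=v\}$. As $b$ is
transitive, the union of $u$ is $\{z\in b\mid\exists y\in u\;z\in y\}$.
Given $X$, let $C=\{Z\in b\mid Z\subseteq X\}$. If $Y\subseteq X$ and
$\forall Z\in C\;Y\neq Z$, then $Y\notin b$, contradicting Lemma
\ref{bound}(2). Finally, suppose $\forall x\in a\,\exists y\,\phi$. Every
$x\in a$ is in $b$, so $\forall x\in a\,\exists y\in b\;\phi$ by Lemma
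\ref{bound}(3).
\end{itemize}
\end{proof}

\section{Separation and Replacement}

Lemma \ref{bound}(3) does not assume that $\phi$ is total, so it gives a
little more than Theorem \ref{main} asks for.

\begin{proposition}
Every space forces Separation and Strong Collection, and hence
Replacement, for propositional combinations $\theta$ of $\Sigma_1$
formulas.
\end{proposition}

\begin{proof}
Reason in the model. Let $\exists w\,\phi$ be one of the $\Sigma_1$
constituents of $\theta$, and let the free variables range over given
sets. Lemma \ref{bound} provides a transitive $b$, containing those sets
and the parameters, such that $\exists w\,\phi$ is equivalent there to
$\exists w\in b\;\phi$. So on given sets $\theta$ is equivalent to a
bounded formula with extra parameters, and Separation follows. If
$\forall x\in a\,\exists y\,\theta$, take a bounding set $c$ by
Collection. Then $\{y\in c\mid\exists x\in a\;\theta\}$ is a set for the
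same reason, and it witnesses Strong Collection.
\end{proof}

Example 3 in the arXiv version of \cite{L} is presented as a failure of
Replacement for such a formula, so it cannot stand as written. It uses a
collapsing space to force $\widehat{\aleph_n}$ to be countable, where
$n>0$. But a bijection between $\hat\omega$ and $\widehat{\aleph_n}$ at
any point would, by settling and Lemma \ref{rules}(4), yield one in $V$.
The main theorem of \cite{L} does not depend on that example. We leave
open how complex a formula must be for Replacement to fail, if it can
fail at all.

\end{document}
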